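# A Short Proof of the Sphere-Packing Bound for Mismatched Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the sphere-packing bound for mismatched decoding of Asadi Kangarshahi and Guillén i Fàbregas, and of their upper bound to the mismatch capacity. From their maximality condition we keep only an inequality between two input letters. It implies that, given the output of an auxiliary channel, at most one codeword beats all others in expected metric. This defines a decoder for the auxiliary channel. The capacity bound then follows from Fano's inequality and the central limit theorem. The exponent bound, with explicit corrections of order $\frac{\log n}{n}$, follows from systematic sampling and a union bound.

## I. Introduction

A mismatched decoder selects the codeword that maximizes a prescribed metric $q$, which may differ from the log-likelihood of the channel $W$. No single-letter formula is known for the resulting capacity $C_q(W)$. The achievable rates in the literature are surveyed in [2].

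Single-letter upper bounds are more recent. Asadi Kangarshahi and Guillén i Fàbregas [3] obtained one by coupling $W$ to an auxiliary channel whose errors force mismatched decoding errors. Somekh-Baruch [4] recast the coupling as a broadcast channel, which simplified the proof and improved the bound. In [1], the authors of [3] admitted a larger class of broadcast channels, called maximal, for which an auxiliary error causes a decoding error only with some probability. They derived a capacity bound and a sphere-packing exponent. Somekh-Baruch [5] then enlarged the class again using a genie-aided list receiver, and refined the exponent at low rates in [6].

The proofs in [1] and [5] both study codewords that have the same joint type with the auxiliary output. We show that this is unnecessary. Of any two codewords that could have produced the auxiliary output, at least one, if sent, does no better than the other in expected metric. Both theorems of [1] follow quickly from this fact. Our contribution is the proof, and we claim no new single-letter bound.

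Section II fixes the notation and derives the two-letter inequality. Section III states the results and compares the argument with earlier ones. Section IV constructs the auxiliary decoder, and Section V proves the theorems. The Appendix proves the sampling lemma.

## II. Preliminaries

Let $W$ be a discrete memoryless channel from $\mathcal X$ to $\mathcal Y$, with $|\mathcal X|=J$ and $|\mathcal Y|=K$, and let $w$ be its smallest nonzero entry. The metric is $q:\mathcal X\times\mathcal Y\to\mathbb R$, and $q^n(\boldsymbol x,\boldsymbol y)=\sum_i q(x_i,y_i)$. Logarithms are natural.

A codebook $\mathcal C_n=\{\boldsymbol x_1,\dots,\boldsymbol x_M\}\subset\mathcal X^n$ has rate $\frac1n\log M$. Its error sets and average error probability are

$$
\mathcal E_m=\{\boldsymbol y:\ q^n(\boldsymbol x_\ell,\boldsymbol y)\ge q^n(\boldsymbol x_m,\boldsymbol y)\text{ for some }\ell\ne m\},\qquad
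P_e(\mathcal C_n)=\frac1M\sum_m W^n(\mathcal E_m|\boldsymbol x_m).
$$

Every lower bound on $P_e$ also holds for the maximal error probability used in [1]. Ties count as errors, as in the proofs of [1]. Breaking them uniformly at random changes $P_e$ by a factor of at most $2$. The mismatch capacity $C_q(W)$ is the supremum of the rates at which $P_e\to0$ along some sequence of codebooks of growing length.

We write $N_{\boldsymbol x\boldsymbol z}(a,c)$ for the number of indices $i$ with $(x_i,z_i)=(a,c)$. The conditional type class $\mathcal T_{\boldsymbol x}(\boldsymbol z)$ is the set of sequences obtained from $\boldsymbol z$ by coordinate permutations that fix $\boldsymbol x$. We use two textbook estimates [7, Lemma 2.6 and proof of Lemma 2.7]. If $\boldsymbol x$ has type $P$ and $\boldsymbol y$ has conditional type $\hat p$ given $\boldsymbol x$, then

$$
W^n(\mathcal T_{\boldsymbol x}(\boldsymbol y)|\boldsymbol x)\ge (n+1)^{-JK}e^{-nD(\hat p\|W|P)}. \tag{1}
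$$

The function $\eta(t)=-t\log t$ on $[0,1]$ satisfies

$$
|\eta(s)-\eta(t)|\le\eta(\theta)\qquad\text{whenever }|s-t|\le\theta\le\tfrac13. \tag{2}
$$

Let $P_{YZ|X}$ be a broadcast channel whose auxiliary output $Z$ lies in a finite set $\mathcal Z$. We always write $V=P_{Z|X}$. When $V(c|a)>0$, we write $G(\cdot|a,c)$ for the law of $Y$ given $X=a$ and $Z=c$.

**Definition 1** ([1]). The set $\mathcal M_{\max}(q,P)$ of *maximal* channels consists of those $P_{YZ|X}$ with $\mathcal Z=\mathcal Y$ that have the following property. If $(X_1,Y,Z)\sim P\times P_{YZ|X}$, then

$$
\mathbb E[q(X_2,Y)]\ge\mathbb E[q(X_1,Y)]
$$

for every $X_2$ such that $X_2-X_1Z-Y$ is a Markov chain and $P_{X_2Z}=P_{X_1Z}$.

For $V(c|a)>0$, the expected advantage of the letter $b$ over the sent letter $a$ is

$$
d_c(a,b)=\sum_{k\in\mathcal Y}G(k|a,c)\,[q(b,k)-q(a,k)].
$$

**Definition 2.** The channel $P_{YZ|X}$ satisfies the *swap condition* on $\mathcal S\subseteq\mathcal X$ if

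$$
d_c(a,b)+d_c(b,a)\ge0\qquad\text{whenever }a,b\in\mathcal S\text{ and }V(c|a)V(c|b)>0. \tag{3}
$$

The next lemma is our only use of maximality.

**Lemma 1.** *Every channel in $\mathcal M_{\max}(q,P)$ satisfies the swap condition on the support of $P$.*

*Proof.* The case $a=b$ is trivial. Otherwise, choose $\epsilon>0$ smaller than both $P_{X_1Z}(a,c)$ and $P_{X_1Z}(b,c)$. On $\{X_1=a,Z=c\}$, set $X_2=b$ with probability $\epsilon/P_{X_1Z}(a,c)$. On $\{X_1=b,Z=c\}$, set $X_2=a$ with probability $\epsilon/P_{X_1Z}(b,c)$. In all other cases set $X_2=X_1$. This $X_2$ meets the constraints of Definition 1, so

$$
0\le\mathbb E[q(X_2,Y)-q(X_1,Y)]=\epsilon\,[d_c(a,b)+d_c(b,a)].\qquad\blacksquare
$$

## III. Main Results

The two bounds of [1] involve the quantities

$$
\bar R(W,q)=\max_P\ \min_{\substack{P_{YZ|X}\in\mathcal M_{\max}(q,P)\\ P_{Y|X}=W}} I(P,V),
\qquad
E^q_{\rm sp}(P,R)=\min_{\substack{P_{YZ|X}\in\mathcal M_{\max}(q,P)\\ I(P,V)\le R}} D(P_{Y|X}\|W|P).
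$$

A minimum over an empty set is $+\infty$. We do not use that the extrema are attained.

**Theorem 1** ([1, Th. 1]). *We have $C_q(W)\le\bar R(W,q)$. More precisely, for each $R>\bar R(W,q)$, the error probability is bounded away from zero over all sufficiently long codebooks of rate at least $R$.*

*Proof.* See Section V-A.

For an integer $L\ge1$, put

$$
\zeta_n(L)=\frac{(JL-1)\log(n+1)+\log2}{n},\qquad
\delta_n(L)=\frac{\log(2nK)+JK\log(n+1)+2JKL\log(n/w)}{n}.
$$

Write $\zeta_n=\zeta_n(K)$, which is the rate correction of [1], and $\delta_n=\delta_n(K)=O(\frac{\log n}n)$.

**Theorem 2** ([1, Th. 2]). *Every codebook of length $n\ge6K$, rate $R$ and constant composition $P$ satisfies*

$$
-\frac1n\log P_e(\mathcal C_n)\le E^q_{\rm sp}(P,R-\zeta_n)+\delta_n .
$$

*Proof.* See Section V-B.

The statement in [1] is printed with $R+\zeta_n$. The counting hypothesis in its proof calls for $R-\zeta_n$, and the example below shows that the printed sign cannot hold in general. We nevertheless recover the printed form away from the rate at which the exponent becomes infinite. Below that rate the bound is vacuous.

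**Corollary 1.** *Fix $\epsilon>0$. In the setting of Theorem 2, suppose that $E^q_{\rm sp}(P,R-\epsilon)<\infty$. Then, for $n$ large,*

$$
-\frac1n\log P_e(\mathcal C_n)\le E^q_{\rm sp}(P,R+\zeta_n)+O\Big(\frac{\log n}n\Big),
$$

*with constants depending only on $W$ and $\epsilon$.*

*Proof.* See Section V-C.

We do not treat the extension to non-additive metrics that is also discussed in [1].

### A. Example

Let $W$ be the noiseless binary channel and $q(a,k)=\mathbb 1\{a=k\}$. For even $n$, take all words of weight $n/2$ as codewords. Then $P_e=0$ and $R\ge\log2-\frac1n\log(n+1)$, so $R+\zeta_n\ge\log2$.

The channel $Y=Z=X$ is maximal, because $P_{X_2Z}=P_{X_1Z}$ forces $X_2=X_1$. It has mutual information $\log 2$ and divergence $0$. Hence $E^q_{\rm sp}(P,R+\zeta_n)=0$, whereas $-\frac1n\log P_e=\infty$.

### B. Comparison with other proofs

The proof in [1] transfers type conflicts from the auxiliary channel to $W$. For the exponent it uses bipartite graphs and a convex-hull lemma for types. For the capacity it uses a reduction of the code, a perturbation of the channel, and a sub-Gaussian anti-concentration inequality.

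The closest earlier work is [5]. There, one genie reveals the joint type of the codeword and the auxiliary output, and a second supplies the list of codewords with that joint type. The pairwise error probability within the list is then bounded using the symmetry between the sent and the competing codeword. We owe the use of this symmetry to [5]. The left side of (3) also appears there, as an entry of a matrix that is required to be positive semidefinite in one of the relaxed bounds.

Here the symmetry is applied to two codewords at a time, whatever their types. There is thus no list, no estimate of its size and no average over it. Theorem 1 needs neither type counting nor a constant composition subcode. In Theorem 2 the conditional law $G$ is never rounded, so we need not check that maximality survives rounding.

The other ingredients are classical. The auxiliary receiver comes from [3], [4]. The packing step (6) is the usual sphere-packing count, as in [8]. The sampling scheme is Madow's [9], and it takes the place of the convex-hull lemma of [1].

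For real-valued metrics, our proofs also cover the larger class $\mathcal W_q(P)$ of [5]. That class requires $\mathbb E[q(\tilde X,Y)-q(X,Y)]\ge0$ whenever $X,\tilde X$ are conditionally i.i.d. given $(U,Z)$ and $(U,\tilde X)-XZ-Y$ is a Markov chain. Let $U=*$ on a part of mass $\epsilon$ of each of the events $\{X=a,Z=c\}$ and $\{X=b,Z=c\}$, and let $U=X$ elsewhere. The expectation is then $\frac\epsilon2[d_c(a,b)+d_c(b,a)]$. So (3) holds on the support of $P$, and that is all we use.

## IV. A Decoder for the Auxiliary Channel

Fix a codebook and a channel $P_{YZ|X}$ that satisfies the swap condition on the letters used by the codebook. When $V^n(\boldsymbol z|\boldsymbol x_m)>0$, put

$$
d_{\boldsymbol z}(m,\ell)=\sum_{i=1}^n d_{z_i}(x_{m,i},x_{\ell,i}).
$$

Define

$$
\mathcal D_m=\{\boldsymbol z:\ V^n(\boldsymbol z|\boldsymbol x_m)>0\ \text{ and }\ d_{\boldsymbol z}(m,\ell)<0\text{ for all }\ell\neq m\}.
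$$

These are the auxiliary outputs at which $\boldsymbol x_m$, if sent, beats every other codeword in expected metric.

**Lemma 2.** *(a) The sets $\mathcal D_1,\dots,\mathcal D_M$ are disjoint.*

*(b) Suppose that $V^n(\boldsymbol z|\boldsymbol x_m)>0$ and $\boldsymbol z\notin\mathcal D_m$. Then there is $\ell\ne m$ such that*

$$
\mathbb E[q^n(\boldsymbol x_\ell,\boldsymbol Y)-q^n(\boldsymbol x_m,\boldsymbol Y)]\ge0
$$

*for every random sequence $\boldsymbol Y$ with marginals $Y_i\sim G(\cdot|x_{m,i},z_i)$, whether or not its coordinates are independent.*

*Proof.* If $\boldsymbol z\in\mathcal D_m\cap\mathcal D_\ell$ with $m\neq\ell$, then $d_{\boldsymbol z}(m,\ell)+d_{\boldsymbol z}(\ell,m)<0$. By (3), this is a sum of $n$ nonnegative terms, which is a contradiction. The expectation in (b) equals $d_{\boldsymbol z}(m,\ell)$, so (b) follows from the definition of $\mathcal D_m$. $\blacksquare$

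Part (a) makes the $\mathcal D_m$ decoding regions for $V$, so ordinary converse arguments apply to them. Part (b) turns an error of this decoder into a mismatched decoding error.

## V. Proofs of the Main Results

### A. Proof of Theorem 1

**Lemma 3.** *Suppose that $P_{YZ|X}$ satisfies the swap condition on $\mathcal X$ and that $P_{Y|X}=W$. Then there is $\gamma>0$, depending only on $P_{YZ|X}$ and $q$, such that every codebook with $M\ge2$ satisfies*

$$
P_e(\mathcal C_n)\ge\gamma\Big(1-\frac{nI(\bar P,V)+\log2}{\log M}\Big),
$$

*where $\bar P$ is the average of the types of the codewords.*

*Proof.* Send a uniform message $m$ through the memoryless channel $P_{YZ|X}$. Condition on $m$ and on $\boldsymbol Z=\boldsymbol z\notin\mathcal D_m$, and take $\ell$ from Lemma 2(b). Split the sum

$$
\sum_i\,[q(x_{\ell,i},Y_i)-q(x_{m,i},Y_i)]
$$

into groups according to the value $(a,b,c)$ of $(x_{m,i},x_{\ell,i},z_i)$.

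Each group is a sum of i.i.d. terms whose law depends only on $(a,b,c)$. Such a sum is at least its mean with positive probability. As the number of terms grows, this probability tends to $\frac12$ by the central limit theorem, or equals $1$ if the terms are constant. It is therefore at least some $\gamma_{abc}>0$, whatever the number of terms.

The groups are independent. With probability at least $\gamma=\prod_{a,b,c}\gamma_{abc}$, the whole sum is thus at least its mean, which is nonnegative. In that case $\boldsymbol Y\in\mathcal E_m$. Hence

$$
P_e(\mathcal C_n)\ge\gamma\,\mathbb P[\boldsymbol Z\notin\mathcal D_m].
$$

By Lemma 2(a) and Fano's inequality, $\mathbb P[\boldsymbol Z\notin\mathcal D_m]\ge1-\frac{I(m;\boldsymbol Z)+\log2}{\log M}$. Finally, $I(m;\boldsymbol Z)\le\sum_iI(X_i;Z_i)\le nI(\bar P,V)$, since $V$ is memoryless and $I(\cdot,V)$ is concave. $\blacksquare$

Suppose now that $R>\bar R(W,q)$, and that $P_e\to0$ along a sequence of codebooks of growing length and rate at least $R$. Pass to a subsequence on which $\bar P$ converges to some $P$. Choose $P_{YZ|X}\in\mathcal M_{\max}(q,P)$ with $P_{Y|X}=W$ and $I(P,V)<R$.

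For each letter $a$ with $P(a)=0$, redefine the channel so that $Y\sim W(\cdot|a)$ and $Z$ is a new symbol reserved for $a$. This changes neither $P_{Y|X}$ nor $I(P,V)$. Two distinct inputs can now share an auxiliary output only if both lie in the support of $P$. By Lemma 1, the swap condition therefore holds on all of $\mathcal X$.

Lemma 3 and the continuity of $I(\cdot,V)$ give

$$
\liminf P_e(\mathcal C_n)\ge\gamma\Big(1-\frac{I(P,V)}R\Big)>0,
$$

a contradiction. $\blacksquare$

### B. Proof of Theorem 2

Since Lemma 2(b) does not require independence, we may use random sequences whose types barely fluctuate. The following lemma is proved in the Appendix.

**Lemma 4** (Systematic sampling). *Let $\boldsymbol u$ be a sequence of length $n$ in which each letter $u$ occurs $n_u$ times, and let $F(\cdot|u)$ be distributions on a finite set $\mathcal A$. There is a random sequence $\boldsymbol S\in\mathcal A^n$ such that*

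1. *$S_i\sim F(\cdot|u_i)$ for each $i$;*
2. *each count $N_{\boldsymbol u\boldsymbol S}(u,s)$ is the floor or the ceiling of $n_uF(s|u)$;*
3. *$\boldsymbol S$ takes at most $n|\mathcal A|$ values.*

By Lemma 1, Theorem 2 follows from the case $L=K$ of the next lemma.

**Lemma 5.** *Let $\mathcal C_n$ have rate $R$ and constant composition $P$. Let $P_{YZ|X}$ satisfy the swap condition on the support of $P$, and put $L=|\mathcal Z|$ and $W'=P_{Y|X}$. If $n\ge6L$ and $I(P,V)\le R-\zeta_n(L)$, then*

$$
-\frac1n\log P_e(\mathcal C_n)\le D(W'\|W|P)+\delta_n(L).
$$

*Proof.* We may assume that the divergence is finite. Fix a sequence $\boldsymbol x$ of type $P$, and put $Q(c)=\sum_aP(a)V(c|a)$.

*Step 1: choosing the auxiliary output.* Draw $\boldsymbol Z$ by Lemma 4 from $(\boldsymbol x,V)$. For comparison, let $\tilde{\boldsymbol Z}\sim V^n(\cdot|\boldsymbol x)$. For any value $\boldsymbol z$ of either sequence,

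$$
\log Q^n(\mathcal T_{\boldsymbol x}(\boldsymbol z))=\sum_a\log (nP(a))!+\sum_{a,c}\big[N_{\boldsymbol x\boldsymbol z}(a,c)\log Q(c)-\log N_{\boldsymbol x\boldsymbol z}(a,c)!\big],
$$

where the last sum is over the pairs with $P(a)V(c|a)>0$.

Each bracket is a concave function of its count. That count has the same mean under $\boldsymbol Z$ and $\tilde{\boldsymbol Z}$, and under $\boldsymbol Z$ it is confined to two consecutive integers. Jensen's inequality for the piecewise linear interpolation of the bracket therefore gives

$$
\begin{aligned}
\mathbb E\log Q^n(\mathcal T_{\boldsymbol x}(\boldsymbol Z))
&\ge\mathbb E\log Q^n(\mathcal T_{\boldsymbol x}(\tilde{\boldsymbol Z}))\\
&=\mathbb E\log V^n(\mathcal T_{\boldsymbol x}(\tilde{\boldsymbol Z})|\boldsymbol x)-\mathbb E\log\frac{V^n(\tilde{\boldsymbol Z}|\boldsymbol x)}{Q^n(\tilde{\boldsymbol Z})}\\
&\ge-(JL-1)\log(n+1)-nI(P,V)\ \ge\ \log\frac2M .
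\end{aligned}
$$

The equality holds because $Q^n$ and $V^n(\cdot|\boldsymbol x)$ are constant on conditional type classes. The first term on the second line is minus the entropy of the joint type of $(\boldsymbol x,\tilde{\boldsymbol Z})$, which takes at most $(n+1)^{JL-1}$ values.

We may thus fix a value $\boldsymbol z$ of $\boldsymbol Z$ with $V^n(\boldsymbol z|\boldsymbol x)>0$ and

$$
Q^n(\mathcal T_{\boldsymbol x}(\boldsymbol z))\ge2/M. \tag{4}
$$

*Step 2: finding a type class with many errors.* Draw $\boldsymbol Y$ by Lemma 4 from the sequence of pairs $(x_i,z_i)$ and the distributions $G$. Independently, choose a uniform message $m$, and then a coordinate permutation $\sigma$ uniformly among those with $\sigma\boldsymbol x=\boldsymbol x_m$.

Given $m$, the sequence $\sigma\boldsymbol z$ is uniform on a permuted copy of $\mathcal T_{\boldsymbol x}(\boldsymbol z)$, on which $Q^n$ is constant. In the same way, $\sigma\boldsymbol y$ is uniform on a conditional type class given $\boldsymbol x_m$, for any fixed $\boldsymbol y$. The latter fact gives

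$$
P_e(\mathcal C_n)\ge W^n(\mathcal T_{\boldsymbol x}(\boldsymbol y)|\boldsymbol x)\ \mathbb P[\sigma\boldsymbol y\in\mathcal E_m]. \tag{5}
$$

The former, with Lemma 2(a) and (4), gives

$$
\mathbb P[\sigma\boldsymbol z\in\mathcal D_m]\le\frac1M\sum_{m=1}^M\frac{Q^n(\mathcal D_m)}{Q^n(\mathcal T_{\boldsymbol x}(\boldsymbol z))}\le\frac12 . \tag{6}
$$

Fix $(m,\sigma)$ with $\sigma\boldsymbol z\notin\mathcal D_m$. Lemma 2(b) applies to $\sigma\boldsymbol z$ and $\sigma\boldsymbol Y$. A random variable with nonnegative mean takes a nonnegative value, so $\sigma\boldsymbol y\in\mathcal E_m$ for some value $\boldsymbol y$ of $\boldsymbol Y$.

There are at most $nK$ such values. By (6) and the union bound, one of them satisfies $\mathbb P[\sigma\boldsymbol y\in\mathcal E_m]\ge\frac1{2nK}$. Let $\hat p$ be the conditional type of this $\boldsymbol y$ given $\boldsymbol x$. Then (5) and (1) yield

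$$
P_e(\mathcal C_n)\ge\frac{e^{-nD(\hat p\|W|P)}}{2nK\,(n+1)^{JK}} . \tag{7}
$$

*Step 3: comparing the divergences.* Put $t_{ak}=P(a)\hat p(k|a)$ and

$$
s_{ak}=P(a)W'(k|a)=\sum_cP(a)V(c|a)G(k|a,c).
$$

By property 2 of Lemma 4, each of the two samplings moves each count by less than one. Summing over $c$ gives $|t_{ak}-s_{ak}|\le2L/n\le\frac13$. The same property gives $t_{ak}=0$ when $s_{ak}=0$. When $s_{ak}>0$ we have $W(k|a)\ge w$, because $D(W'\|W|P)$ is finite. By (2),

$$
\begin{aligned}
D(\hat p\|W|P)-D(W'\|W|P)
&=\sum_{a,k:\,s_{ak}>0}\Big[\eta(s_{ak})-\eta(t_{ak})+(t_{ak}-s_{ak})\log\frac1{W(k|a)}\Big]\\
&\le\frac{2JKL}{n}\log\frac nw .
\end{aligned}
$$

Substituting this into (7) proves the lemma, and hence Theorem 2. $\blacksquare$

### C. Proof of Corollary 1

Let $A$ be any maximal channel with $I(P,V)\le R+\zeta_n$. Let $B$ be a maximal channel with $I(P,V)\le R-\epsilon$ and finite divergence. A finite divergence $D(\cdot\|W|P)$ is at most $\log(1/w)$.

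Put $\tau=(\zeta_n+\zeta_n(2K))/\epsilon$, which is at most $1$ for large $n$. Form the channel that uses $B$ with probability $\tau$ and $A$ otherwise, and that appends this choice to $Z$. It has $L=2K$, and it satisfies the swap condition on the support of $P$. Its mutual information is at most

$$
(1-\tau)(R+\zeta_n)+\tau(R-\epsilon)\le R-\zeta_n(2K).
$$

By convexity, its divergence exceeds that of $A$ by at most $\tau\log(1/w)$. Apply Lemma 5 and minimize over $A$. The total correction is $\delta_n(2K)+\tau\log(1/w)=O(\frac{\log n}n)$. $\blacksquare$

## Appendix: Proof of Lemma 4

For each letter $u$, partition the circle $\mathbb R/\mathbb Z$ into half-open arcs of lengths $F(s|u)$, labelled by $s\in\mathcal A$. Let $\Theta$ be uniform on the circle. If $i$ is the $r$-th position at which $u$ occurs, let $S_i$ be the label of the arc of this partition that contains $\Theta+r/n_u$.

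Each point $\Theta+r/n_u$ is uniform, which gives property 1. A half-open arc of length $g$ contains $\lfloor n_ug\rfloor$ or $\lceil n_ug\rceil$ of any $n_u$ equally spaced points, which gives property 2. As $\Theta$ goes once around the circle, each coordinate changes at most $|\mathcal A|$ times. Hence $\boldsymbol S$ is constant on each of at most $n|\mathcal A|$ arcs, which gives property 3. $\blacksquare$
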